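# Tolerant Testing of Convexity: Time versus Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance from a black-and-white image to the nearest convex image can be estimated within additive error $\epsilon$ from $\tilde O(\epsilon^{-2})$ random pixels. Berman, Murzabulatov and Raskhodnikova did this in time $O(\epsilon^{-8})$ and asked whether the running time can be improved. Eden, Glinskih and Raskhodnikova lowered the exponent to 5 and asked whether some gap between time and samples is unavoidable.

We show that the gap is unavoidable for combinatorial algorithms, under the combinatorial 5-clique hypothesis. Such algorithms need time $\epsilon^{-35/16+o(1)}$, even if they query pixels adaptively. We also give an algorithm that takes $\tilde O(\epsilon^{-2})$ samples and runs in time $\epsilon^{-(3+\omega)/2-o(1)}$, where $\omega$ is the matrix multiplication exponent. Both results extend to tolerant testing and to proper agnostic learning of planar convex sets under the uniform distribution.

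## 1 Introduction

A tolerant tester [PRR06] must accept inputs that nearly have a property and reject inputs that are far from it. This amounts to approximating the distance to the property. Building on [Ras03], Berman, Murzabulatov and Raskhodnikova [BMR22] showed that the distance of an image to being a half-plane, convex, or connected can be approximated from a number of pixels that depends only on the error $\epsilon$.

Reading few pixels does not by itself make an algorithm fast. Their algorithm for convexity reads $\tilde O(\epsilon^{-2})$ pixels, which is nearly optimal, but then computes for $O(\epsilon^{-8})$ steps. They left the optimal running time open and noted that no nontrivial lower bound was known.

For half-planes, time $\tilde O(\epsilon^{-2})$ turned out to be possible [MP21]. For convexity, Eden, Glinskih and Raskhodnikova [EGR25] reached time $\tilde O(\epsilon^{-5})$ with $\tilde O(\epsilon^{-2.5})$ samples. They asked for either a faster algorithm or a fine-grained hardness result explaining why time exceeds sample size. We give both.

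**Our results.** Our main result is a reduction from detecting a 5-clique in an $m$-vertex graph to approximating the distance to convexity with $\epsilon\approx m^{-16/7}$. A combinatorial algorithm with running time $O(\epsilon^{-\alpha})$, for any $\alpha<35/16=2.1875$, would therefore beat exhaustive search for 5-cliques by a polynomial factor. The dynamic programs of [BMR22, EGR25] are combinatorial, so refining them cannot give nearly linear time in the sample size unless the hypothesis fails.

Our second result is an algorithm with time exponent arbitrarily close to $(3+\omega)/2$. This is less than $2.686$ by [ADV+25], and at most $21/8=2.625$ by the recent preprint [Ope26].

| Problem | Samples | Time | Reference |
|---|---|---|---|
| Half-plane | $\tilde O(\epsilon^{-2})$ | $\tilde O(\epsilon^{-2})$ | [MP21] |
| Convexity | $\tilde O(\epsilon^{-2})$ | $O(\epsilon^{-8})$ | [BMR22] |
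| Convexity | $\tilde O(\epsilon^{-2.5})$ | $\tilde O(\epsilon^{-5})$ | [EGR25] |
| Convexity | $\tilde O(\epsilon^{-2})$ | $O(\epsilon^{-(3+\omega)/2-\gamma})$ | Theorem 4.1 |
| Convexity, combinatorial algorithms | any | not $O(\epsilon^{-35/16+\gamma})$ | Theorem 3.1 (conditional) |

*Table 1: Complexity of distance approximation. Here $\gamma>0$ is any constant.*

The hardness comes from the fact that the boundary of a convex set must close up. We draw a layered graph around the origin so that its cycles are convex polygons, and we reward a set whose boundary follows the drawn edges. The difficulty is that an image has bounded intensity, while polynomially many edges pass through each point. We give each edge a thin oscillating reward with a random sign. The rewards then nearly cancel at every point, yet each remains visible to a boundary that runs along its edge. In this way we carry about $\epsilon^{-7/8}$ paths around the origin and branch among them along $\epsilon^{-21/16}$ edges. The product of these numbers is the lower bound.

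The algorithm repeatedly bisects the range of directions of the boundary. Each bisection is a max-plus matrix product. Cutting a cap off a convex set changes its error by at most the area of the cap, and we use this to make the products monotone.

**Comparison to other related work.** Ferreira Pinto, Palit and Raskhodnikova [FPR25] conditionally separated time from query complexity for halfspaces in dimension at least 4. Their problem is distribution-free, so the reduction may place points anywhere. We know of no earlier superquadratic bound for a planar property under the uniform distribution. Chi [Chi26] recently gave subcubic algorithms for largest convex subsets of finite point sets. Closing the polygon is the obstacle there too, and his searches start from a vertex with a supporting line, as ours do.

We borrow several ideas. The encoding of a clique by a cycle of overlapping tuples is from [LVW18]. Random placement to avoid congestion goes back to [Val82]. Thin bumps with vanishing moments are the building blocks of curvelets [CD04]. Our dynamic program is related to the triangle subdivision of [BMR22], and uses random points as vertices as in [EGR25]. The monotone min-plus algorithm of [CDXZ22] is used as a black box.

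**Open questions.** Our two bounds do not match, and they concern different classes of algorithms. The lower bound is conditional. It says nothing about algorithms that use fast matrix multiplication, since these already detect 5-cliques faster than our reduction would. Whether such an algorithm can reach time $\epsilon^{-2-o(1)}$ is open, as is the exact exponent for combinatorial algorithms.

**Organization.** Section 2 fixes notation. Section 3 proves the lower bound and Section 4 presents the algorithm. Each of these two sections ends with a corollary on learning.

## 2 Definitions and Notation

The notation $\tilde O$ hides polylogarithmic factors. A *dyadic* number is an integer power of 2. For a function $w$ and a region $C$, we write $w(C)=\int_Cw$.

**Image representation.** An image $M$ is an $n\times n$ array of black and white pixels. For a convex set $C$, let $M_C$ be the image whose black pixels are those with centers in $C$. The images $M_C$ are the *convex images*.

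**Distance to a property.** The distance $dist(M,M')$ is the fraction of pixels on which $M$ and $M'$ differ. Let $d_M=\min_Cdist(M,M_C)$. Give black pixels sign $+1$ and white pixels sign $-1$. Then

$$dist(M,M_C)=(\text{fraction of black pixels in }M)-n^{-2}\,(\text{sum of the signs of }M\text{ in }C).\tag{1}$$

**Computational tasks.** Each of the following must succeed with probability at least $2/3$.

- An *$\epsilon$-additive distance approximation algorithm* outputs a number within $\epsilon$ of $d_M$.
- An *$(\epsilon_1,\epsilon_2)$-tolerant tester* distinguishes $d_M\le\epsilon_1$ from $d_M\ge\epsilon_2$.
- A *proper agnostic learner* outputs a convex polygon $C$ with $dist(M,M_C)\le d_M+\epsilon$.

**Access to the input.** A *uniform* algorithm sees independent uniformly random pixels. A *query-based* algorithm chooses pixels, possibly adaptively. We work on a word RAM with words of logarithmic length. Real numbers are computed to a sufficiently small inverse polynomial error, which we ignore.

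**Hypothesis 2.1** (Combinatorial 5-clique; see [ABV15, LVW18]). For no $\gamma>0$ is there a randomized combinatorial algorithm that decides in time $O(m^{5-\gamma})$ whether an $m$-vertex graph has a 5-clique.

As usual, "combinatorial" is informal and excludes fast matrix multiplication and related algebraic methods. Such methods have recently refuted other fine-grained hypotheses [Fis26]. Known combinatorial algorithms save only subpolynomial factors, even for triangles [CLW26]. Our reduction is a formal statement about all algorithms.

## 3 Hardness of Distance Approximation to the Nearest Convex Image

**Theorem 3.1.** *Let $\alpha\ge2$. Suppose some query-based $\epsilon$-additive distance approximation algorithm for convexity runs in time $O(\epsilon^{-\alpha})$. Then, for every $\gamma>0$, a combinatorial reduction to this algorithm detects 5-cliques in $m$-vertex graphs in randomized time $O(m^{16\alpha/7+\gamma})$. In particular, under Hypothesis 2.1, every such combinatorial algorithm has $\alpha\ge35/16$.*

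Pad the input graph $G$ with isolated vertices so that $m=N^{14}$ for an integer $N$. Fix $\gamma<1/100$. It suffices to prove the bound with $O(\gamma)$ in place of $\gamma$. Hidden constants may depend on $\gamma$, and *w.h.p.* means with probability $1-o(1)$ as $N\to\infty$.

### 3.1 Drawings of cyclic graphs

Let $e(\theta)=(\cos\theta,\sin\theta)$ and $e'(\theta)=(-\sin\theta,\cos\theta)$. We identify a vector $q$ with the line $\{y:\langle q,y\rangle=1\}$. Its *height* at angle $\theta$ is $\langle q,e(\theta)\rangle$, and its *slope* is $\langle q,e'(\theta)\rangle$.

Let $C$ be a convex body with the origin in its interior. Let $u_C(\theta)$ be the reciprocal of the distance from the origin to its boundary in direction $\theta$. This is the support function of the polar body, so the following standard facts apply [Sch14]. The measure $\mu=u_C''+u_C$ is nonnegative, and every positive periodic function with this property comes from a convex body. With right derivatives, $q_C=u_Ce+u_C'e'$ is a supporting line at the boundary point in direction $\theta$, and

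$$q_C(\theta_2)-q_C(\theta_1)=\int_{(\theta_1,\theta_2]}e'\,d\mu.\tag{2}$$

**Definition 3.2** (Cyclic graph). A *cyclic graph* $H$ has layers $V_t$ for $t\in\mathbb Z_T$, and edge sets $E_t\subseteq V_t\times V_{t+1}$. A *tour* is a cycle with one vertex in each layer.

**Definition 3.3** (Drawing). A *drawing* of $H$ assigns to the layers cyclically ordered angles $\theta_t$, with gaps $\lambda_t=\theta_{t+1}-\theta_t\le1/3$, and positive numbers $g_t\le1$ and $z_t$. It assigns to each vertex $v$ a height $h_v$ and a slope $p_v$.

*Sector $t$* is the range $[\theta_t,\theta_{t+1}]$, and $\delta_t=\min(z_t,z_{t+1})$. An edge $f=(v,v')\in E_t$ is drawn as the line $q_f$ with height $h_v$ at $\theta_t$ and height $h_{v'}$ at $\theta_{t+1}$. Put

$$\mathrm{out}(f)=\langle q_f,e'(\theta_t)\rangle-p_v,\qquad \mathrm{in}(f)=p_{v'}-\langle q_f,e'(\theta_{t+1})\rangle.$$

The drawing is an *$\eta$-drawing* if the following hold for all $t$.

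- **(D1)** Every $f\in E_t$ has $\mathrm{out}(f)\in[0,g_t]$, $\mathrm{in}(f)\in[0,g_{t+1}]$, $|q_f|\le5$, and height in $[2,4]$ throughout sector $t$.
- **(D2)** Distinct $v,v'\in V_t$ satisfy $|p_v-p_{v'}|\ge5g_t$ or $|h_v-h_{v'}|\ge z_t$.
- **(D3)** $\sqrt{\eta g_t}\le z_t\le g_t\min(\lambda_{t-1},\lambda_t)$. Moreover, $g_t\ne g_{t+1}$ for at most ten values of $t$.
- **(D4)** There is $D_t\ge1$ with $\eta\sqrt{D_t}\le\delta_t\lambda_t$ such that, at every angle in the middle third of sector $t$, at most $D_t$ edges have height within $\delta_t$ of any given number.

**Claim 3.4.** *Assume (D1), (D2) and the upper bound on $z_t$ in (D3). Then the heights of two distinct edges of $E_t$ differ by at least $\delta_t$ at $\theta_t$ or at $\theta_{t+1}$.*

*Proof.* By symmetry, assume the tails are distinct. If their heights differ by less than $z_t$, then by (D1) and (D2) the slopes of the two lines at $\theta_t$ differ by at least $4g_t$. Their heights at $\theta_{t+1}$ then differ by at least $4g_t\sin\lambda_t-z_t\ge z_t$. ∎

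### 3.2 From a drawing to a weight function

**Lemma 3.5.** *Let $H$ have at most $N^{50}$ edges and an $\eta$-drawing with $\eta\ge N^{-33}$. Set $\xi=\eta N^{-3\gamma}$, and give the edges independent uniform signs $\sigma_f$. There are a constant $c_1>0$, a number $W_0$, and a function $w$ on $[-1,1]^2$ such that w.h.p. $|w|\le1$ and the following hold, where $\mathrm{OPT}$ is the supremum of $w(C)$ over convex $C$.*

1. *If $H$ has a tour whose signs are all positive, then $\mathrm{OPT}\ge W_0-o(\xi)$.*
2. *If $H$ has no tour, then $\mathrm{OPT}\le W_0-c_1\xi/2$.*
3. *After preprocessing time $\tilde O\big(T+N^{4\gamma}\sum_t|E_t|\lambda_t/\delta_t\big)$, we know $W_0$ and $\int w$, and can evaluate $w$ within $O(N^{-150})$ in time $\tilde O(1)$.*

*Proof.* We set $w=w_0+c_1(w_1+w_2)$. The three terms confine the boundary to an annulus, charge it for turning, and reward it for following edges.

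**The frame.** Let $w_0(y)$ be $1/2$ for $|y|\le1/4$, be $-1/2$ for $|y|\ge1/2$, and be $0$ otherwise. Then $w_0(C)\le\pi/32$, with equality if $2\le u_C\le4$.

Call $C$ *central* if $1\le u_C\le5$. A closed convex set that is not central has $w_0(C)\le\pi/32-c_0$ for an absolute constant $c_0>0$. Indeed, if it does not contain the disk of radius $1/5$, it misses a fixed area of the disk of radius $1/4$. If it contains that disk and a point outside the unit disk, it covers a fixed area outside the disk of radius $1/2$.

**The cost of turning.** Let $\psi_t=\xi/g_t$. By (D3), $\psi_t\le\min(\lambda_{t-1},\lambda_t)^2$. For $\theta=\theta_t+x\lambda_t$ with $x\in[0,1]$, define

$$\psi(\theta)=\psi_t\cos^2\tfrac{\pi x}2+\psi_{t+1}\sin^2\tfrac{\pi x}2+\lambda_t^2\sin^2\pi x.$$

This function is continuously differentiable, and $|\psi''|=O(1)$. Let $\bar\theta_t$ be the midpoint of sector $t$. Since $4-\pi^2/4>1$,

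$$\psi(\theta_t)=\psi_t,\qquad\psi(\theta)\ge\psi_t+(\theta-\theta_t)^2\quad\text{on }[\bar\theta_{t-1},\bar\theta_t].\tag{3}$$

Let $w_1(re(\theta))=r^{-3}(\psi''+\psi)(\theta)$ for $1/5\le r\le1$, and let $w_1=0$ elsewhere. For central $C$, integration by parts gives

$$w_1(C)=\int(\psi''+\psi)(5-u_C)\,d\theta=5\int\psi\,d\theta-\int\psi\,d\mu.$$

**The rewards.** Fix an even integer $k\ge200/\gamma$. Define

$$\chi(x)=\max(0,1-x^2)^{k+2},\qquad\beta(x)=\binom k{k/2}^{-1}\sum_{j=-k/2}^{k/2}(-1)^j\binom k{k/2+j}\chi(2(x-j)).$$

Then $|\beta|\le1=\beta(0)$, and $\beta$ vanishes outside $[-k,k]$. Being a $k$-th difference, it is orthogonal to all polynomials of degree less than $k$.

In sector $t$, use coordinates $(x,U)$ given by $y=(e(\bar\theta_t)+xe'(\bar\theta_t))/U$. The area element is $U^{-3}\,dx\,dU$. A line $q$ is the graph of the affine function $U_q(x)$, which is its height divided by $\cos(\theta-\bar\theta_t)$. A central set $C$ is the region above the graph of $U_C=u_C/\cos(\theta-\bar\theta_t)$.

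Let $\chi_t(x)$ be the multiple of $\chi(6x/\lambda_t)$ with integral 1. It is supported in the middle third of the sector. Set

$$\rho_t=\delta_tN^{-\gamma},\qquad s_t=\delta_tN^{-2\gamma},\qquad A_f=5\xi+\psi_t\,\mathrm{out}(f)+\psi_{t+1}\,\mathrm{in}(f)\le7\xi,$$

$$F_t(x,U)=\chi_t(x)\sum_{f\in E_t}\sigma_fA_f\,\beta\!\left(\frac{U-U_{q_f}(x)}{s_t}\right),\qquad w_2=-U^3\,\partial_UF_t.$$

For a line or a central set $X$, let $B_t(X)=\int F_t(x,U_X(x))\,dx$. Integrating over $U$ shows that $w_2(C)=\sum_tB_t(C)$.

By (D4), $s_t\ge N^{-34}$ and $\xi\le\lambda_ts_t$. Hence, for $j\le k+1$,

$$\text{all derivatives of }F_t\text{ of order }j\text{ are }O(N^{50}s_t^{1-j}).\tag{4}$$

**Claim 3.6.** *W.h.p., $|\partial_UF_t|\le1/20$ everywhere, for all $t$.*

*Proof.* At a fixed point, $\partial_UF_t$ is a sum of at most $D_t$ nonzero terms with independent signs, each of size $O(\xi/(\lambda_ts_t))$. By (D4), the sum of their squares is $O(N^{-2\gamma})$. By Hoeffding's inequality, the sum exceeds $1/40$ in absolute value with probability $\exp(-\Omega(N^{2\gamma}))$. By (4), a union bound over a grid of polynomial size suffices. ∎

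Thus $w_1+w_2$ is bounded. Choose $c_1$ so that $c_1|w_1+w_2|\le\min(1/2,c_0/16)$, and put $W_0=\pi/32+5c_1(\int\psi+T\xi)$. Then $|w|\le1$, and sets that are not central have weight at most $W_0-c_0/2$. For central $C$,

$$w(C)\le W_0+c_1\Phi(C),\qquad\text{where }\ \Phi(C)=\sum_t\big(B_t(C)-5\xi\big)-\int\psi\,d\mu,$$

with equality if $2\le u_C\le4$.

Call a line *close* to $f\in E_t$ if their heights differ by at most $\rho_t$ at both $\theta_t$ and $\theta_{t+1}$. By Claim 3.4, a line is close to at most one edge of $E_t$.

**Claim 3.7.** *If $q$ is not close to $f$, then $f$ contributes $O(\xi N^{-200})$ to $|B_t(q)|$.*

*Proof.* The affine function $U_q-U_{q_f}$ exceeds $\rho_t$ in absolute value at one end of the sector. If the contribution is nonzero, it is $O(s_t)$ somewhere in the sector. Its derivative therefore has absolute value $\Omega(\rho_t/\lambda_t)$. So $\beta((U_q-U_{q_f})/s_t)$ is supported on an interval of length $\ell=O(\lambda_tN^{-\gamma})$. Subtracting from $\chi_t$ its Taylor polynomial of degree $k-1$ on this interval does not change the integral. What remains is $O(\xi(\ell/\lambda_t)^{k+1})$. ∎

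These contributions add up to $o(\xi)$ over all edges of $H$. A close edge contributes at most $A_f$, and exactly $\sigma_fA_f$ if $q=q_f$.

**Proof of item 1.** Let $u$ be the height of the tour's edge in each sector. Then $u''+u$ consists of atoms at the angles $\theta_t$. The atom between consecutive edges $f,f'$ has mass $\mathrm{in}(f)+\mathrm{out}(f')\ge0$. So $u=u_C$ for a convex polygon $C$ with $2\le u_C\le4$. By (3), the turning costs cancel the last two terms of the rewards $A_f$. Hence $|\Phi(C)|=o(\xi)$.

**Proof of item 2.** Let $C$ be central. Define

$$q_t=q_C(\bar\theta_t),\qquad\nu_t=\mu\big((\bar\theta_{t-1},\bar\theta_t]\big),\qquad I_t=\int_{(\bar\theta_{t-1},\bar\theta_t]}(\theta-\theta_t)^2\,d\mu.$$

We first replace $C$ by the lines $q_t$. Let $\mu_t$ be the $\mu$-measure of the middle third of sector $t$. By (2), $|U_C-U_{q_t}|\le\lambda_t\mu_t$ there. Claim 3.6 gives $B_t(C)\le B_t(q_t)+\lambda_t^2\mu_t/60$. Also $\sum_t\lambda_t^2\mu_t\le9\sum_tI_t$. Together with (3), this gives

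$$\Phi(C)\le\sum_t\big(B_t(q_t)-5\xi-\psi_t\nu_t-I_t/2\big).\tag{5}$$

Call sector $t$ *good* if $q_t$ is close to an edge $f_t\in E_t$, and *bad* otherwise. For a good sector, define $\mathrm{out}_t$ and $\mathrm{in}_t$ by the formulas for $\mathrm{out}(f_t)$ and $\mathrm{in}(f_t)$, with $q_t$ in place of $q_{f_t}$. For a bad sector, set both to 0.

In a good sector, $d=q_t-q_{f_t}$ has height $O(\rho_t)$ and slope $O(\rho_t/\lambda_t)$. By (D1) and (D3),

$$\mathrm{out}_t\in[-0.1g_t,\,1.1g_t],\qquad\mathrm{in}_t\in[-0.1g_{t+1},\,1.1g_{t+1}].$$

Using these values in the formula for $A_{f_t}$ changes it by

$$\psi_t\langle d,e'(\theta_t)\rangle-\psi_{t+1}\langle d,e'(\theta_{t+1})\rangle.$$

This is always $O(\xi N^{-\gamma})$. If $g_t=g_{t+1}$, it equals $\psi_t\int_{\theta_t}^{\theta_{t+1}}\langle d,e\rangle\,d\theta=O(\xi N^{-\gamma}\lambda_t)$. So the changes sum to $o(\xi)$, by (D3). Now (5) and Claim 3.7 yield

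$$\Phi(C)\le o(\xi)-5\xi\cdot\#\{\text{bad sectors}\}+\sum_tZ_t,\qquad Z_t=\psi_t(\mathrm{in}_{t-1}+\mathrm{out}_t-\nu_t)-I_t/2.$$

If sector $t-1$ or sector $t$ is bad, then $Z_t\le2\xi$. Each bad sector therefore has a net contribution of at most $-\xi$.

Suppose both sectors are good. Let $v$ be the head of $f_{t-1}$ and $v'$ the tail of $f_t$. By (2),

$$\mathrm{in}_{t-1}+\mathrm{out}_t+p_{v'}-p_v=\langle q_t-q_{t-1},e'(\theta_t)\rangle\in[0,\nu_t].\tag{6}$$

There are three cases.

- If $v=v'$, then (6) gives $Z_t\le0$.
- If $v\ne v'$ and $\nu_t\ge4g_t$, then $Z_t\le(2.2-4)\xi\le-\xi$.
- If $v\ne v'$ and $\nu_t<4g_t$, then (6) gives $|p_v-p_{v'}|<5g_t$. By (D2), the heights of $q_{t-1}$ and $q_t$ at $\theta_t$ differ by at least $z_t/2$. By (2) and Cauchy–Schwarz, they differ by at most $\sqrt{\nu_tI_t}$. Hence $I_t\ge z_t^2/(16g_t)\ge\eta/16$, and $Z_t\le2.2\xi-\eta/32\le-\xi$.

If $H$ has no tour, then some sector is bad or $v\ne v'$ for some $t$. In either case $\Phi(C)\le-\xi+o(\xi)$.

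**Proof of item 3.** The functions $w_0$ and $w_1$ are explicit, and $\int w=\int w_0+4c_1\int\psi$ because $\int w_2=0$. For $w_2$, store the degree-$k$ Taylor polynomials of $F_t$ on a grid of spacing $s_tN^{-\gamma}$, keeping the nonzero ones in a dictionary. An edge affects $O(N^{4\gamma}\lambda_t/\delta_t)$ grid points, so direct summation takes the stated time. By (4), the polynomial at the nearest grid point gives $\partial_UF_t$ within $O(N^{50-\gamma k})$. This proves Lemma 3.5. ∎

### 3.3 Existence of a drawing

**Lemma 3.8.** *From $G$ we can construct, in time $O(N^{50})$, a cyclic graph $H$ with at most $N^{50}$ edges and a drawing of it such that:*

1. *W.h.p., it is an $\eta$-drawing with $1/\eta=\tilde O(N^{32})$. Also $\sum_t|E_t|\lambda_t/\delta_t=\tilde O(N^{63})$.*
2. *If $G$ has no 5-clique, then $H$ has no tour.*
3. *If $G$ has a 5-clique and the edges of $H$ get random signs, then w.h.p. some tour has only positive signs.*

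*Proof.* **The graph.** Split the vertices of $G$ into $N^3$ groups of size $N^{11}$, and let $[a]$ be the group of $a$. We first build a graph $H_0$ from five *rounds* arranged in a cycle. For vertices $a,b,c$ and groups $X,Y$, each round has four kinds of *terminals*: entries $(a,b)$, left ports $(a,b,Y)$, right ports $(X,b,c)$, and exits $(b,c)$. They are joined by internally disjoint paths, called *wires*, in four *stages*.

- **Split.** A wire with $N^3$ edges leads from entry $(a,b)$ to each left port $(a,b,Y)$.
- **Check.** A single edge leads from $(a,b,[c])$ to $([a],b,c)$ whenever $a,b,c$ form a triangle in $G$.
- **Merge.** A wire with $N^3$ edges leads from each right port $(X,b,c)$ to exit $(b,c)$.
- **Transfer.** A wire with $N^8$ edges leads from exit $(b,c)$ to entry $(b,c)$ of the next round.

A tour of $H_0$ corresponds to a cyclic sequence of five vertices of $G$ in which every three consecutive ones form a triangle. Any two of five cyclic positions lie in a consecutive triple. So tours correspond to 5-cliques.

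Let $r=\lceil\log^2N\rceil$. Obtain $H$ by replacing each vertex of $H_0$ with $r$ copies, and each edge with all $r^2$ edges between the copies. Item 2 is immediate.

For item 3, follow a tour of $H_0$, always moving to a copy reached by a positive edge. In the last layer, choose a copy whose edge back to the starting copy is also positive. This fails with probability at most $T(3/4)^r=o(1)$.

**Curves for the wires.** Give each of the twenty stages an arc of length $\pi/10$, divided into equal sectors. Define $\kappa_0(\theta)$ to be $N^{-7}$ in split and merge stages, $N^{-10}$ in check stages, and $12$ in transfer stages.

Let $Q_0$ be a curve with $Q_0'=\kappa_0e'$. By five-fold symmetry it is a closed convex curve, and we center it at the origin. Its support function $\langle Q_0,e\rangle$ has the same mean as $\kappa_0$, namely $3+o(1)$. By symmetry, the minimum of this function is at least $\cos(\pi/5)$ times its maximum. So $\langle Q_0,e\rangle\in[2.3,3.8]$ and $|Q_0|\le3.8$.

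Take a square $[0,c_2]^2$, where $c_2$ is a small constant. Cut it into $N^{14}$ equal square *boxes*, one for each vertex $b$. Cut each box into $N^6$ equal square *cells*, one for each pair of groups. Give every terminal an independent *offset*, uniform in the following region:

- box $b$, for entry $(a,b)$ and exit $(b,c)$;
- cell $([a],Y)$ of box $b$, for left port $(a,b,Y)$;
- cell $(X,[c])$ of box $b$, for right port $(X,b,c)$.

Consider a stage with arc $[\phi_0,\phi_1]$. Put $\Gamma(\theta)=\int_{\phi_0}^\theta e'e'^{\,\top}$ and $\Lambda(\theta)=\Gamma(\theta)\Gamma(\phi_1)^{-1}$. A wire whose terminals have offsets $\tau_0,\tau_1$ gets the curve

$$Q(\theta)=Q_0(\theta)+(I-\Lambda(\theta))\tau_0+\Lambda(\theta)\tau_1.$$

Then $Q'=\kappa e'$, where $\kappa=\kappa_0+\langle e',\Gamma(\phi_1)^{-1}(\tau_1-\tau_0)\rangle$. In every stage $|\tau_1-\tau_0|=O(c_2\kappa_0)$. So $\kappa\in[\kappa_0/2,2\kappa_0]$ if $c_2$ is small enough.

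A vertex $v\in V_t$ on this wire gets slope $p_v=\langle Q(\theta_t),e'(\theta_t)\rangle$ and *nominal height* $\langle Q(\theta_t),e(\theta_t)\rangle$. Wires that share a terminal agree on these values. The actual height will be within $\zeta$ of the nominal one, with parameters as follows.

| Layers | $g$ | $\zeta$ | $z$ | Wires per stage, $K$ |
|---|---|---|---|---|
| Transfer, including entries and exits | $6N^{-8}$ | $N^{-16}/10$ | $N^{-20}/r^2$ | $N^{28}$ |
| All other layers (split and merge) | $N^{-10}$ | $N^{-13}/200$ | $N^{-21}/r^2$ | $N^{31}$ |

Condition (D3) holds whenever $\eta\le N^{-32}/(6r^4)$.

For (D1), first suppose that all heights are nominal. Since $u=\langle Q,e\rangle$ solves $u''+u=\kappa$,

$$\mathrm{out}(f)=\int_{\theta_t}^{\theta_{t+1}}\kappa(\theta)\frac{\sin(\theta_{t+1}-\theta)}{\sin\lambda_t}\,d\theta\in[0.25\kappa_0\lambda_t,\ 1.1\kappa_0\lambda_t].$$

The same bounds hold for $\mathrm{in}(f)$. At both ends of every sector, $\zeta\le\kappa_0\lambda_t^2/10$. Moving the heights by at most $\zeta$ therefore changes these quantities by at most $0.21\kappa_0\lambda_t$. They stay in $[0,1.4\kappa_0\lambda_t]$, which lies in $[0,g]$ for both layers. The rest of (D1) holds because $q_f$ is within $O(c_2)$ of $Q_0$ throughout the sector.

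**Claim 3.9.** *W.h.p., in every stage other than a check stage, the following holds for every angle $\theta$ of the stage. Every rectangle with side $\zeta$ along $e(\theta)$ and side $g$ along $e'(\theta)$ contains $Q(\theta)$ for $O(K\zeta g)$ wires.*

*Proof.* One of $[\phi_0,\theta]$ and $[\theta,\phi_1]$ has length at least $\pi/20$. So $\Lambda$ or $I-\Lambda$ has determinant $\Omega(1)$. Hence, if $\tau_0,\tau_1$ are independent and uniform in a square of side $s$, then $(I-\Lambda)\tau_0+\Lambda\tau_1$ has density $O(s^{-2})$. It also lies within $O(s)$ of that square.

A uniformly chosen transfer wire has offsets that are independent and uniform in $[0,c_2]^2$. A uniformly chosen split or merge wire with a given $b$ has offsets that are independent and uniform in box $b$. There are $N^{17}$ wires with a given $b$, and only $O(1)$ boxes affect any point. In both cases, the expected number of wires in a rectangle is $O(K\zeta g)$.

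For transfer wires, $K\zeta g=\Theta(N^4)$ and the wires are independent. For split and merge wires, $K\zeta g=\Theta(N^8)$ and the wires form independent batches of size $N^3$, one for each entry or exit. Apply the Chernoff bound and a union bound over a polynomial grid of angles and rectangles. ∎

**Choosing the heights.** Process the vertices of each layer of $H$ in turn. The *candidates* for $h_v$ are the multiples of $z$ within $\zeta$ of the nominal height. Choose $h_v$ uniformly among the candidates not already taken by a vertex $v'$ of the layer with $|p_v-p_{v'}|<5g$. This enforces (D2).

There are $\Theta(\zeta/z)=\Theta(r^2K\zeta g)$ candidates, and by Claim 3.9 only $O(rK\zeta g)$ are taken. So each candidate is chosen with conditional probability $O(z/\zeta)$.

**Condition (D4).** Consider a sector outside the check stages, with the parameters of its stage, so that $\delta_t=z$. Fix an angle $\theta$ in its middle third and a number $u$. Each edge has height within $O(\zeta)$ of $\langle Q(\theta),e(\theta)\rangle$ for its wire. By Claim 3.9, only $O(K\zeta)$ wires can have an edge with height within $2z$ of $u$.

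At least one of the two layers bounding the sector has the parameters of the stage and separate vertices for all wires. Condition on the heights in the other layer. A vertex in the first layer has $r$ edges in the sector, and each passes within $2z$ of $u$ for $O(1)$ of the vertex's candidates. So the vertex has such an edge with conditional probability $O(rz/\zeta)$. The Chernoff bound and a union bound over a grid of pairs $(\theta,u)$ show that w.h.p. we may take $D_t=\tilde O(Kz)$. This is $\tilde O(N^8)$ for transfer sectors and $\tilde O(N^{10})$ for split and merge sectors.

In a check sector, represent each edge by its pair of end heights in $[2,4]^2$. These points are $\delta_t$-separated by Claim 3.4. The edges counted in (D4) lie in a strip of width $O(\delta_t)$. So we may take $D_t=O(1/\delta_t)=\tilde O(N^{21})$.

Up to polylogarithmic factors, $\delta_t\lambda_t/\sqrt{D_t}$ is therefore at least $N^{-32}$ in transfer sectors, $N^{-29}$ in split and merge sectors, and $N^{-31.5}$ in check sectors. This gives (D4) with $1/\eta=\tilde O(N^{32})$.

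Finally, $H$ has $\tilde O(N^{36})$ vertices, each with $\tilde O(N^8)$ candidates. It has $\tilde O(N^{42})$ edges, and $1/\delta_t=\tilde O(N^{21})$. The remaining bounds follow. ∎

### 3.4 Wrapping up: proof of Theorem 3.1 and corollary on agnostic learning

Apply Lemmas 3.8 and 3.5. Place an $n\times n$ image on $[-1,1]^2$, with $n=N^{200}$. Color the pixel with center $y$ black with probability $(1+w(y))/2$, independently of the others. A color is generated when it is first queried and is then stored.

A convex set meets each row in an interval. By Hoeffding's inequality, w.h.p. the sum of signs on every interval of every row is within $\tilde O(\sqrt n)$ of its mean. By (4), $w$ has gradient $O(N^{100})$ away from $T$ rays and four circles. Sums over pixels therefore approximate integrals within $o(\xi)$, uniformly over convex sets. By (1),

$$d_M=\tfrac12+\tfrac18\int w-\tfrac14\mathrm{OPT}\pm o(\xi).$$

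Let $d_0=\frac12+\frac18\int w-\frac14W_0$. If $G$ has a 5-clique, then w.h.p. $d_M\le d_0+o(\xi)$. If not, then w.h.p. $d_M\ge d_0+c_1\xi/8-o(\xi)$. Running the assumed algorithm with $\epsilon=c_1\xi/20$ distinguishes the two cases with probability $2/3-o(1)$, which repetition amplifies.

Since $1/\epsilon=\tilde O(N^{32+3\gamma})$ and $\alpha\ge2$, the total time is

$$\tilde O\big(N^{63+4\gamma}+N^{(32+3\gamma)\alpha}\big)=O\big(m^{16\alpha/7+O(\gamma)}\big).$$

The reduction uses only sampling, dictionaries and direct summation. ∎

**Corollary 3.10.** *Under Hypothesis 2.1, for no $\gamma>0$ does a combinatorial proper agnostic learner for convex images run in time $O(\epsilon^{-35/16+\gamma})$. The same holds for tolerant testers, with $\epsilon=\epsilon_2-\epsilon_1$.*

*Proof.* The error of a learner's polygon can be estimated within $\epsilon$ from $O(\epsilon^{-2})$ samples, using binary search for each. This gives a distance approximation algorithm. A tolerant tester distinguishes the two cases above directly, since $d_0$ is known. ∎

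## 4 Distance Approximation to the Nearest Convex Image

**Theorem 4.1.** *There is a constant $c$ such that, for every constant $\gamma>0$ and all $\epsilon\in(c/n,1/4)$, some uniform $\epsilon$-additive distance approximation algorithm for convexity takes $\tilde O(\epsilon^{-2})$ samples and runs in time $O(\epsilon^{-(3+\omega)/2-\gamma})$.*

In this section, $\alpha$ is a constant slightly larger than $(3+\omega)/2$. We use the following result.

**Theorem 4.2** ([CDXZ22]). *Let $A$ and $B$ be $s\times s$ integer matrices. Suppose the entries of $B$ are nonnegative and $O(s)$, and its columns are nondecreasing. Then all values $\min_j(A_{ij}+B_{jl})$ can be computed in expected time $\tilde O(s^\alpha)$.*

### 4.1 From samples to a weight function

Scale the image to the unit square, and let $f$ be its sign function. The boundary of a convex set meets $O(n)$ pixels. By (1), it suffices to approximate the fraction of black pixels and $\sup_Cf(C)$.

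Let $L=\Theta(\epsilon^{-1}\log^2\epsilon^{-1})$ be a power of 2, with a large constant factor. Draw $L^2$ uniform points, each by choosing a uniform point inside a sampled pixel. On each square of the $L\times L$ grid, let $w$ be the sum of $f$ over the sample points in that square. With high probability, every square has $O(\log L)$ sample points. Then $w(C)$ is within $O(\log L/L)$ of the sample mean of $f\cdot1_C$.

Convex subsets of the square have $L_2$ bracketing entropy $O(1/\delta)$ at radius $\delta$ [VW96, Corollary 2.7.9]. So the largest deviation of these sample means from $f(C)$ has expectation $O(1/L)$ [VW96, Theorem 2.14.2].

Divide $w$ by $O(\log L)$, so that $|w|\le1$. It remains to maximize $w(C)$ within additive error $O(\log L/L)$. From now on, all points and paths lie in the unit square.

Let $F(x,y)=\int_0^yw(x,t)\,dt$. The *value* of a path is $\mathrm{val}=-\int F\,dx$ along it. By Green's theorem, the counterclockwise boundary of $C$ has value $w(C)$. The next claim is the approximate discrete Radon transform of [Bra98].

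**Claim 4.3.** *After preprocessing time $\tilde O(L^2)$, we can compute in time $\tilde O(1)$, for any segment $uv$, an estimate $\widehat{\mathrm{val}}(uv)$ with error $O(|uv|\log L/L)$.*

*Proof.* Consider segments with slope at most 1 in absolute value. For each aligned dyadic interval of length $\ell\ge1/L$, tabulate the segments over it whose end heights are multiples of $1/L$ differing by at most $\ell+2/L$. There are $O(L^2)$ entries for each $\ell$. Compute those with $\ell=1/L$ exactly. Compute each other entry as the sum of two entries for the halves, rounding the height of the midpoint. Since $F$ is 1-Lipschitz in $y$, the error is $O(\ell\log L/L)$.

A query segment splits into $O(\log L)$ pieces over such intervals, whose ends we round, and at most two short pieces, which we integrate exactly. For steep segments, exchange the coordinates. This changes the value by a difference of two rectangle integrals of $w$, which prefix sums give exactly. ∎

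### 4.2 The dynamic program

An *arc of level $k\ge1$* is an interval $J=[2\pi i2^{-k},2\pi(i+1)2^{-k}]$ inside $[0,2\pi]$. Its two halves are $J'$ and $J''$, in order. A *$J$-chain* is a polygonal path whose edge directions lie in $J$ and are nondecreasing. Let $T_J(u,v)$ be the supremum of the values of $J$-chains from $u$ to $v$. A $J'$-chain followed by a $J''$-chain is a $J$-chain, so

$$T_{J'}(u,m)+T_{J''}(m,v)\le T_J(u,v).\tag{7}$$

Draw a sequence of uniform random points, called *anchors*. For dyadic $\lambda\in[1/L,2]$, let $P_\lambda$ consist of the first $\Theta(L\log L/\lambda)$ of them. With high probability, for all $\lambda$:

- every convex set of area at least $\lambda/L$ contains a point of $P_\lambda$;
- every rectangle of area $S$ contains $\tilde O(1+SL/\lambda)$ points of $P_\lambda$.

These are the standard sampling bounds for ellipses and rectangles [HW87]. For the first, note that a convex set contains an ellipse with a quarter of its area.

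The *scale* of a pair $(u,v)$ is the least dyadic $\lambda\ge\max(|uv|,1/L)$. At level 1, we give all pairs scale 2 instead. A pair of scale $\lambda$ is *relevant* for $J$ if $u,v\in P_\lambda$ and either $u=v$ or the direction of $uv$ lies in $J$.

We compute estimates $\hat T_J$ for relevant pairs, and set $\hat T_J=-\infty$ for the others. The invariant is

$$|\hat T_J(u,v)-T_J(u,v)|=O(|uv|\log L/L),\tag{8}$$

with $|uv|$ replaced by 1 at level 1.

Fix the level $k$ and the scale $\lambda$, and put

$$\Delta=\lambda/L,\qquad b=\lambda L2^{-k}.$$

If $b\le1$, every $J$-chain from $u$ to $v$ lies in a triangle of area $O(|uv|/L)$. In this *base case*, $\hat T_J(u,v)=\widehat{\mathrm{val}}(uv)$ satisfies (8), and we compute it on demand.

If $b>1$, rotate the plane so that the middle direction of $J$ points to the right. Cover the square by $O(2^k/\lambda^2)$ overlapping axis-parallel *boxes* of size $O(\lambda)\times O(\lambda2^{-k})$. Choose them so that each relevant pair of scale $\lambda$ can be assigned to a box containing all its $J$-chains. A box has area $O(b\Delta)$ and contains $\tilde O(b)$ points of $P_\lambda$. In what follows, "anchor" means one of these points.

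**Lemma 4.4.** *Fix a positive integer $r$, and suppose (8) holds at level $k+1$. In expected time $\tilde O(L^{O(1/r)}b^\alpha)$, we can compute values $\hat T_J(u,v)$ for all pairs assigned to a box so that:*

1. *$\hat T_J(u,v)\le\hat T_{J'}(u,m)+\hat T_{J''}(m,v)$ for some anchor $m$;*
2. *$\hat T_J(u,v)\ge\hat T_{J'}(u,m^*)+\hat T_{J''}(m^*,v)-2\Delta$ for some anchor $m^*$ with $T_{J'}(u,m^*)+T_{J''}(m^*,v)\ge T_J(u,v)-301\Delta$.*

**Algorithm 1: Distance approximation to convexity.**

1. Draw the samples, form $w$, and draw the anchors.
2. For $k=\log_2L,\dots,1$, apply Lemma 4.4 to every arc of level $k$, every scale with $b>1$, and every box.
3. Compute the maximum of $\hat T_{[0,\pi]}(u,v)+\hat T_{[\pi,2\pi]}(v,u)$ over $u,v\in P_2$.
4. Undo the scaling of $w$, and subtract the result from the fraction of black samples. Output the nearest number in $[0,1/2]$.

### 4.3 Proof of Lemma 4.4

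**Caps.** Fix a pair $(u,v)$ and a $J$-chain $K$ from $u$ to $v$ of value at least $T_J(u,v)-\Delta$. The chain descends and then ascends as it moves to the right. Let $y_1$ be the height of its lower endpoint. For $y\le y_1$, let $\mathrm{cap}(y)$ be the part of the convex hull of $K$ at height at most $y$.

**Claim 4.5.** *Let $m,m'$ lie in a cap of area at most $S$, where $S\ge\Delta$. Then*

$$T_{J'}(u,m)+T_{J''}(m,v)\ge T_J(u,v)-S-\Delta.$$

*Moreover, both of the following are $O(S)$ in absolute value:*

$$T_{J'}(u,m)+\mathrm{val}(mm')-T_{J'}(u,m'),\qquad T_{J''}(m,v)-\mathrm{val}(mm')-T_{J''}(m',v).$$

*Proof.* Replace the part of $K$ below $m$ by the horizontal chord through $m$. The value changes by at most $S$. The point $m$ splits the result into a $J'$-chain $K_m'$ and a $J''$-chain $K_m''$, which proves the first assertion. By (7), each of these chains has value within $S+\Delta$ of the corresponding optimum.

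The chains $K'_m$ and $K'_{m'}$ agree until they enter the cap, at a point $o$. From there, each is a convex arc inside the cap, with value within $S$ of that of the segment $om$ or $om'$. The triangle $omm'$ also lies in the cap. So $|\mathrm{val}(K'_m)+\mathrm{val}(mm')-\mathrm{val}(K'_{m'})|\le3S$. The argument for $J''$ is symmetric. ∎

For each anchor $m$ in a cap, the pairs $(u,m)$ and $(m,v)$ have scale at most $\lambda$. They are therefore relevant for $J'$ and $J''$, respectively.

We initialize $\hat T_J(u,v)$ with the better of the choices $m=u$ and $m=v$. By Claim 4.5, this satisfies item 2 if $\mathrm{cap}(y_1)$ has area at most $300\Delta$. The rest of the procedure handles larger caps.

**Trees of cells.** Let $\kappa$ be the least power of 2 that is at least $L^{1/r}$. A *type* is a sequence of triples $(\ell_j,h_j,\sigma_j)$ for $j=1,\dots,j_0$, with $j_0\le2r+2$ and $\sigma_j=\pm1$, that satisfies two conditions:

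- The sequences $\ell_j$ and $h_j$ are dyadic and nondecreasing. They are at most the length and the height of the box, respectively.
- With $a_0=1$ and $a_j=\ell_jh_j/\Delta$, we have $1\le a_j\le8\kappa^2a_{j-1}$.

There are $\tilde O(1)$ types.

A type defines nested grids of $\ell_j\times h_j$ *cells*, and thus a forest. Its leaves, at tier 0, are the anchors. Its nodes at tier $j$ are the cells of grid $j$ that contain an anchor. Let $Q^+$ denote the parent of a node $Q$.

Each node has a *representative* $m_Q$. A leaf represents itself. A cell at tier $j$ is represented by an arbitrary anchor in the cell two rows above it and $\sigma_j$ columns to its right. If there is no such anchor, we delete the node and its subtree.

**Claim 4.6.** *Suppose $\mathrm{cap}(y_1)$ has area greater than $300\Delta$, and let $m^*$ be an anchor in the cap of area $\Delta$. For some type, $m^*$ is a leaf that is not deleted, and:*

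- *for each $j\ge1$, the representatives of $m^*$ and of its ancestors up to tier $j$ lie in a cap of area at most $73a_j\Delta$;*
- *$u$ or $v$ lies within 50 rows and 50 columns of the root cell of $m^*$.*

*Proof.* Let $m^*=(x^*,y^*)$ and $H=y_1-y^*$. For $h\in[0,H]$, let $W(h)$ be the length of the horizontal chord of the hull at height $y^*+h$. The horizontal ranges of these chords grow with $h$ and contain $x^*$. Since $W$ is also concave, $\phi(h)=hW(h)$ is increasing and satisfies $\phi(th)\le t^2\phi(h)$ for $t\ge1$. The area of $\mathrm{cap}(y^*+h)$ is at most $\Delta+\phi(h)$, so $\phi(H)>299\Delta$.

Consider the dyadic numbers $h\le H/3$ with $\phi(h)\ge8\Delta$. The largest dyadic $h\le H/3$ is among them, because it exceeds $H/6$. All of them lie in $[L^{-2},1]$. Let $h_1$ be the smallest. Multiply repeatedly by $\kappa$ to get $h_2,h_3,\dots$, and end with the largest.

Let $\ell_j$ be the largest dyadic number that is at most $W(h_j)/4$. Then $\phi(h_j)/8<\ell_jh_j\le\phi(h_j)/4$. Since $\phi(h_1)<32\Delta$, the conditions on a type hold.

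The chord at height $y^*+h_j$ extends at least $2\ell_j$ on one side of $x^*$. Let $\sigma_j$ point to that side. The cell that supplies the representative at tier $j$ then lies in $\mathrm{cap}(y^*+3h_j)$. It has area at least $\Delta$, so it contains an anchor. This cap has area at most $\Delta+9\phi(h_j)\le73a_j\Delta$, and it contains the caps for lower tiers.

Finally, the lower endpoint of $K$ is an end of the chord at height $y_1$. Its vertical distance from $m^*$ is $H\le6h_{j_0}$. Its horizontal distance is at most $W(H)\le48\ell_{j_0}$. ∎

**A monotone product.** Fix a type and one of its trees, and let $a=a_{j_0}$. Define $\pi(\text{root})=0$ and $\pi(Q)=\pi(Q^+)+\widehat{\mathrm{val}}(m_Qm_{Q^+})$. Put

$$A(u,Q)=\hat T_{J'}(u,m_Q)+\pi(Q),\qquad B(Q,v)=\hat T_{J''}(m_Q,v)-\pi(Q).$$

If $Q^+$ is at tier $j$, let $\tau(Q)=a_j\Delta\log^2L$. We modify the two matrices as follows.

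- Set $A'(u,Q)=A(u,Q)$ if all values of $A(u,\cdot)$ on the path from $Q$ to the root are finite, and $|A(u,R)-A(u,R^+)|\le\tau(R)$ for each non-root node $R$ on it. Otherwise set $A'(u,Q)=-\infty$.
- Discard the columns $v$ with $B(\text{root},v)=-\infty$. Let $B'=B$ at the root. Going down the tree, let $B'(Q,v)$ be the number nearest to $B(Q,v)$ that is within $\tau(Q)$ of $B'(Q^+,v)$.

Round $A'$ and $B'$ down to multiples of $\Delta$, and compute the maximum of $A'(u,Q)+B'(Q,v)$ over leaves $Q$. Do this for all pairs in which $u$ or $v$ is within 50 rows and columns of the root cell. Update $\hat T_J(u,v)$ whenever the result is larger. Repeat for all types and trees.

**Correctness.** Before rounding, $B'(Q,v)\le\max\big(B(Q,v),\,B'(Q^+,v)-\tau(Q)\big)$. If $A'(u,Q)$ is finite, it follows that

$$A(u,Q)+B'(Q,v)\le\max\big(A(u,Q)+B(Q,v),\ A(u,Q^+)+B'(Q^+,v)\big).$$

By induction, the left side is at most $A(u,R)+B(R,v)$ for some node $R$. The terms $\pi(R)$ cancel in this sum, which proves item 1.

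For item 2, take $m^*$ and the type from Claim 4.6. By Claims 4.3 and 4.5 and by (8), both $A$ and $B$ change by $O(a_j\Delta\log L)$ between tiers $j-1$ and $j$ on the path from $m^*$ to the root. This is less than the threshold $\tau$ for large $L$. So $A'=A$ and $B'=B$ at $m^*$, and only rounding is lost. Claim 4.5 with $S=\Delta$ completes item 2.

**Running time.** Measure values in units of $\Delta$, and list the leaves in depth-first order. Suppose leaves $i$ and $i+1$ have their lowest common ancestor at tier $j$. Then their entries in $B'$ differ by at most a number $d_i=\tilde O(a_j)$ that is *the same for all columns*. There are $\tilde O(a/a_{j-1})$ such indices $i$. Hence $\sum_id_i=\tilde O(\kappa^2a)$.

Negate both matrices. Add $\sum_{i'<i}d_{i'}$ to row $i$ of $-B'$, and subtract it from column $i$ of $-A'$. Subtract from each column of the second matrix its first entry, to be added back afterwards. Its columns are now nondecreasing, with entries between 0 and $\tilde O(\kappa^2a)$. Replace infinite entries of the first matrix by a large number. After padding by repetition, Theorem 4.2 applies with $s=\tilde O(\kappa^2a)$.

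The tree has $\tilde O(a)$ leaves. One endpoint ranges over $\tilde O(a)$ anchors and the other over $\tilde O(b)$, so $\tilde O(b/a)$ square products suffice. Each type has $O(b/a)$ trees. Since $\alpha\ge2$ and $a=O(b)$, the total time is

$$\tilde O\big((b/a)^2(\kappa^2a)^\alpha\big)=\tilde O\big(L^{O(1/r)}b^\alpha\big).\qquad∎$$

### 4.4 Wrapping up: proof of Theorem 4.1 and corollary on agnostic learning

**Analysis of Algorithm 1.** Suppose the error at level $k+1$ is at most $E_{k+1}$ times the distance between the endpoints. Let $k\ge2$. Any split of a $J$-chain satisfies $|um|+|mv|\le|uv|/\cos(\pi2^{-k})$. Outside the base case, $\Delta<2|uv|/L$. Lemma 4.4 and (7) therefore give error coefficient

$$E_{k+1}/\cos(\pi2^{-k})+O(1/L)$$

at level $k$. The product of the cosines is bounded away from 0, and there are $O(\log L)$ levels. This proves (8) for $k\ge2$. At level 1, the two pieces have total length $O(1)$, and (8) follows in the same way.

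A $[0,\pi]$-chain from $u$ to $v$ and a $[\pi,2\pi]$-chain back together bound a convex polygon, possibly degenerate. The sum of their values is its weight.

Conversely, take a nearly optimal convex polygon. If its area is at most $4/L$, the choice $u=v$ is good enough. Otherwise, its bottom and top caps of area $2/L$ contain points $u,v\in P_2$. Cutting it horizontally through these points loses at most $4/L$, and leaves a boundary of the form above. So Step 3 finds $\sup_Cw(C)$ within $O(\log L/L)$, as Section 4.1 requires.

**Sample and time complexity.** The algorithm takes $L^2=\tilde O(\epsilon^{-2})$ samples. For a fixed level and scale, the number of boxes over all arcs is $O(4^k/\lambda^2)=O((L/b)^2)$. Sorting the anchors into these boxes takes time $\tilde O(L^2)$. Since $b\le L$, the expected running time is

$$\tilde O\big(L^{O(1/r)}\cdot\max_b\,(L/b)^2b^\alpha\big)=L^{\alpha+O(1/r)}.$$

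Choose $r$ large and $\alpha$ close to $(3+\omega)/2$. Stopping after a large constant times the expected time gives the worst-case bound, with total failure probability below $1/3$. ∎

**Corollary 4.7.** *Convex images are properly agnostically learnable under the uniform distribution within the bounds of Theorem 4.1. The same bounds hold for tolerant testing, with $\epsilon=(\epsilon_2-\epsilon_1)/3$.*

*Proof.* Start from the best pair in Step 3. For each pair outside the base case, scan its box for an anchor $m$ as in item 1 of Lemma 4.4, and recurse. There are $O(L)$ arcs and $\tilde O(L)$ anchors per box, so this takes time $\tilde O(L^2)$.

The result is a convex polygon whose estimated edge values sum to at least the maximum in Step 3. By Claim 4.3, its weight is within $O(\log L/L)$ of the optimum. For tolerant testing, compare the distance estimate with $(\epsilon_1+\epsilon_2)/2$. ∎
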